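\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

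\title{On simple braces over lattices and simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicative group of a finite brace is solvable, and no semisimple Lie
group carries a smooth brace structure. We show that these obstructions
disappear for large classes of abstract semisimple groups. Every torsion-free
irreducible lattice in a semisimple Lie group with trivial center and no compact
factors is the multiplicative group of a simple brace, whose additive group can
be taken to be a vector space over any countable field. Such a lattice is also
the multiplicative group of a near-field, and the permutation group of an
indecomposable involutive solution of the Yang--Baxter equation. The same holds
for every countable torsion-free Powers group. We also prove that $\SO(3)$,
$\PSL_n(\R)$, $\PSL_n(\C)$ and all other connected centerless simple Lie groups
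of type $A$, $D$ or $E$ are multiplicative groups of simple braces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The set-theoretical form of the Yang--Baxter equation, proposed by
Drinfeld~\cite{Dr}, asks for bijections
$r(x,y)=(\sigma_x(y),\tau_y(x))$ of a square $X\times X$ that satisfy the braid
relation. Etingof, Schedler and Soloviev~\cite{ESS} related the involutive
non-degenerate solutions to groups with a bijective $1$-cocycle taking values in
an abelian group. Rump~\cite{Ru} recast these cocycles as braces, and Guarnieri
and Vendramin~\cite{GV} introduced skew braces by allowing the additive group to
be non-abelian. As in~\cite{SV}, a skew brace with abelian additive group will
be called \emph{classical}.

A basic problem is to decide which groups are multiplicative groups of classical
braces. In the finite case such a group is solvable~\cite{ESS}, although not
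every solvable group occurs; see~\cite{CJR,Ba}. In the smooth case a brace gives
a left-symmetric structure on the Lie algebra of the multiplicative group, and
Helmstetter~\cite{He} proved that a non-zero perfect Lie algebra of
characteristic zero has none. Byott~\cite{By} proved that a finite skew brace
with non-abelian simple multiplicative group has isomorphic additive group. All
these results point to a conflict between a commutative addition and a
semisimple multiplication.

Smoktunowicz and Vendramin~\cite{SV} recorded the question whether a solvable
additive group forces a solvable multiplicative group in a finite skew brace.
They also asked for the finite simple skew braces, and connected skew braces
with near-rings and triply factorized groups. The first question is now known to
have a negative answer; see~\cite{Da}. Infinite classical braces with
non-solvable multiplicative group were found by Nasybullov~\cite{Na}, and
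Gong~\cite{Go} recently constructed one with additive group $\Z^2$ and
multiplicative group free of infinite rank. These are the closest earlier
results that we know. In both constructions the group is built together with the
brace.

Here the multiplicative group is prescribed, and it may be as rigid as a lattice
of higher rank. We prove that every countable torsion-free Powers group is the
multiplicative group of a simple classical brace. This covers every finitely
generated torsion-free Zariski-dense subgroup of an adjoint simple algebraic
group in characteristic zero. By a second method, which tolerates torsion, we
treat the simple Lie groups of types $A$, $D$ and $E$ themselves. The following
table lists some of the simple braces obtained; $k$ is any countable field.

\begin{center}
\small
\begin{tabular}{c|c|c}
Additive group & Multiplicative group & Reference\\
\hline
$k$-vector space & $\ker(\SL_n(\Z)\to\SL_n(\Z/3))$ & Example~\ref{exa:congruence}\\
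$k$-vector space & torsion-free irreducible lattice & Corollary~\ref{cor:lattices}\\
torsion-free abelian & $\SO(3)$, $\PSU(n)$ & Corollary~\ref{cor:Lie}\\
torsion-free abelian & $\PSL_n(\R)$, $\PSL_n(\C)$ & Corollary~\ref{cor:Lie}
\end{tabular}
\end{center}

We do not obtain lattices with torsion, such as $\PSL_n(\Z)$ itself, nor the Lie
groups whose root system has two root lengths. Our methods say nothing about
finite braces.

Both constructions impose relations on a module, one at a time, until every
vector of augmentation one is a translate of a fixed vector. The idea of forcing
every element to become a monomial comes from the program of Atkarskaya,
Kanel-Belov, Plotkin and Rips for division rings~\cite{AKPR}. Step-by-step
extensions of a similar kind appear in the work of Rips, Segev and
Tent~\cite{RST}. The difficulty is to prevent collapse inside a fixed group that
need not be hyperbolic in any sense. We do so with a linear isoperimetric
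inequality for the size of supports, which resembles the expansion condition for
linear codes~\cite{SS}.

\medskip
The paper has four sections. Section~\ref{preliminaries} recalls the link between
braces and affine actions, and the Powers property. Section~\ref{powers} contains
the main construction (Theorem~\ref{thm:main}) and its consequences for braces,
near-fields and solutions. In Section~\ref{linear} we verify the Powers property
for the linear groups that we need and deduce Theorem~\ref{thm:linear}.
Section~\ref{Lie} deals with uncountable groups (Theorem~\ref{thm:uncountable}).

\subsection*{Notations and conventions}

Modules are left modules, and ``countable'' includes ``finite''. If $f$ belongs
to a group algebra $kG$, then $f(h)$ is the coefficient of $h$ in $f$, and $|f|$
is the cardinality of $\supp f$. The augmentation is $\ve\colon kG\to k$. For
$T\subseteq G$ we write $T^n$ for the set of products of $n$ elements of $T$. An
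action is \emph{regular} if it is free and transitive.

\section{Preliminaries}
\label{preliminaries}

\subsection{Braces and affine actions}

A \emph{classical brace} is an abelian group $(A,+)$ with a second group
operation $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. The maps
$\lambda_a(b)=-a+a\circ b$ define an action of $(A,\circ)$ on $(A,+)$ by
automorphisms. An \emph{ideal} is a normal subgroup $I$ of $(A,\circ)$ that is
stable under every $\lambda_a$, and $A\ne0$ is \emph{simple} if its only ideals
are $0$ and $A$. An ideal is an additive subgroup and satisfies
$I\circ b=b\circ I=b+I$; see~\cite[Lemma 2.3]{GV}. In particular,
\begin{equation}
\label{eq:ideal}
\lambda_a(b)-b\in I\qquad\text{for all $a\in I$, $b\in A$.}
\end{equation}
By~\cite[Theorem 3.1]{GV}, the map
$r_A(a,b)=(\lambda_a(b),\lambda^{-1}_{\lambda_a(b)}(a))$ is an involutive
non-degenerate solution of the Yang--Baxter equation.

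The next lemma is the usual correspondence between braces and bijective
$1$-cocycles~\cite[Proposition 1.11]{GV}.

\begin{lem}
\label{lem:affine}
Let $k$ be a commutative ring, $M$ a $kG$-module and $\ve\colon M\to k$ a
$G$-invariant linear map. Assume that $G$ acts regularly on the non-empty set
$M_1=\ve^{-1}(1)$. Then $V=\ker\ve$ is the additive group of a classical brace
with multiplicative group isomorphic to $G$. Under this isomorphism, $\lambda$
is the given action of $G$ on $V$.
\end{lem}

\begin{proof}
Fix $\omega\in M_1$. The map $\pi\colon G\to V$, $\pi(g)=g\omega-\omega$, is
bijective and $\pi(gh)=\pi(g)+g\pi(h)$. Transporting the product of $G$ along
$\pi$ gives $\pi(g)\circ b=\pi(g)+gb$, and the brace identity follows.
\end{proof}

\subsection{Powers groups}

\begin{defn}[{\cite[Definition 9]{dlH}}]
A non-trivial group $G$ is a \emph{Powers group} if for every finite set
$F\subseteq G\setminus\{1\}$ and every $N\geq1$ there are a partition
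$G=C\sqcup D$ and elements $\gamma_1,\dots,\gamma_N\in G$ such that
$fC\cap C=\emptyset$ for all $f\in F$ and the sets $\gamma_1D,\dots,\gamma_ND$
are pairwise disjoint.
\end{defn}

\begin{exa}
Non-abelian free groups and non-elementary torsion-free hyperbolic groups are
Powers groups~\cite[Corollary 12]{dlH}.
\end{exa}

Let $F$ be a subset of $G$. We call a subset $Z$ of $G$ \emph{$F$-separated} if
$z^{-1}z'\notin F$ for all distinct $z,z'\in Z$.

\begin{lem}
\label{lem:separated}
Let $G$ be a Powers group and let $F\subseteq G$ be finite. There are a subset
$X\subseteq G$ and at least two elements $g\in G$ such that $X$ and
$(G\setminus X)g$ are disjoint and their union is $F$-separated.
\end{lem}

\begin{proof}
We may assume that $1\notin F$ and that $F$ contains some element $s$. Choose
$C$, $D$ and $\gamma_0,\dots,\gamma_3$ for $F$ and $N=4$. After multiplying the
$\gamma_j$ on the left by $\gamma_0^{-1}$, the sets $\gamma_1D$, $\gamma_2D$,
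$\gamma_3D$ are disjoint subsets of $C$. Moreover $sC\subseteq D$, so
$D\ne\emptyset$ and $\gamma_2\neq\gamma_3$. Put $X=(\gamma_1D)^{-1}$ and
$g=\gamma_1s^{-1}\gamma_j^{-1}$ with $j\in\{2,3\}$. Then
\[
\bigl((G\setminus X)g\bigr)^{-1}=\gamma_js\gamma_1^{-1}\gamma_1C\subseteq\gamma_jD.
\]
Thus $X$ and $(G\setminus X)g$ are disjoint subsets of $C^{-1}$, which is
$F$-separated.
\end{proof}

\section{Braces from Powers groups}
\label{powers}

Throughout this section $G$ is a torsion-free group, $k$ is a field and $R=kG$.

\subsection{Expanding sequences}

\begin{defn}
A finite, possibly empty, sequence $r_1,\dots,r_n\in R$ is \emph{expanding} if
there is a constant $K\geq1$ such that
\begin{equation}
\label{eq:expanding}
\sum_{i=1}^n|f_i|\leq K\Bigl|\sum_{i=1}^nf_ir_i\Bigr|
\qquad\text{for all $f_1,\dots,f_n\in R$.}
\end{equation}
\end{defn}

Fix an expanding sequence with constant $K$ and let $J=\sum_iRr_i$. The image of
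$y\in R$ in $R/J$ is denoted by $\bar y$. The following lemma says that a
relation in $R/J$ breaks into relations whose diameter is controlled by their
number of terms.

\begin{lem}
\label{lem:blocks}
Let $S\subseteq G$ be a finite set containing $1$ and the supports of the $r_i$.
Put $T=SS^{-1}$ and $L=1+K|S|$. Let $(a_j)_{j\in I}$ be a finite family in $R$
and let $h_j\in G$ be such that $\supp a_j\subseteq h_jS$. If
$\sum_{j\in I}a_j\in J$, then $I$ has a partition into blocks $B$ with the
following properties:
\begin{enumerate}
\item $\sum_{j\in B}a_j\in J$.
\item $h_i^{-1}h_j\in T^{L|B|}$ for all $i,j\in B$.
\item Let $\rho\geq1$ be an integer and let $B'\subseteq B$ have at least two
elements. If $h_i^{-1}h_j\notin T^{2\rho}$ for all distinct $i,j\in B'$, then
$\rho|B'|\leq L|B|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sum_ja_j=\sum_if_ir_i$. A \emph{cell} is a pair $(h,i)$ with
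$h\in\supp f_i$. Consider the graph whose vertices are the elements of $I$ and
the cells. The vertex $j$ has label $h_j$, the cell $(h,i)$ has label $h$, and
two vertices with labels $h$ and $h'$ are adjacent if $hS\cap h'S\ne\emptyset$.
In that case $h^{-1}h'\in T$. The blocks are the non-empty intersections of $I$
with the connected components.

The unions of the sets $hS$ over different components are disjoint. Hence, for
the component containing a block $B$,
\[
\sum_{j\in B}a_j=\sum_{(h,i)}f_i(h)\,hr_i,
\]
where $(h,i)$ runs over the cells of that component. This proves (1).
By~\eqref{eq:expanding} the component has at most $K|S||B|$ cells, and hence at
most $L|B|$ vertices. This proves (2). In (3), the elements of $B'$ are at
distance greater than $2\rho$ from each other in the graph. The balls of radius
$\rho$ around them are disjoint. Each ball has at least $\rho$ vertices, because
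the component is connected and is not contained in the ball.
\end{proof}

We call $h_j$ the \emph{position} of $a_j$.

\begin{lem}
\label{lem:free}
Let $y\in R\setminus J$ and $h\in G\setminus\{1\}$. Then $h\bar y\notin k\bar y$.
\end{lem}

\begin{proof}
Suppose that $h\bar y=c\bar y$. Then $h^my-c^my\in J$ for all $m\geq1$. Choose
$S$ as in Lemma~\ref{lem:blocks}, containing also $\supp y$. Since $h$ has
infinite order, $h^m\notin T^{2L}$ for some $m$. By part (2) of that lemma, the
terms $h^my$ and $-c^my$, with positions $h^m$ and $1$, lie in different blocks.
Hence $h^my\in J$, a contradiction.
\end{proof}

The next result is the key step.

\begin{pro}
\label{pro:step}
Assume that $G$ is a Powers group. Let $u,w\in R\setminus J$ be such that
$\bar u\ne ch\bar w$ for all $c\in k$ and $h\in G$. Then there are at least two
elements $g\in G$ for which the sequence $r_1,\dots,r_n,u-gw$ is expanding.
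\end{pro}

\begin{proof}
Choose $S$ as in Lemma~\ref{lem:blocks}, containing also the supports of $u$ and
$w$, and let $\rho=3L$. Take $X$ and $g$ from Lemma~\ref{lem:separated} for
$F=T^{2\rho}$. Let $f,f_1,\dots,f_n\in R$ and put
\[
e=f(u-gw)+\sum_if_ir_i.
\]
We first prove that $|f|\leq3|e|$.

Write $f(u-gw)-e\in J$ as a sum of the following terms. Each $h\in\supp f$
contributes two \emph{main terms}: $f(h)hu$ with position $h$, and $-f(h)hgw$
with position $hg$. Each $z\in\supp e$ contributes the \emph{error term}
$-e(z)z$ with position $z$. We \emph{mark} the first main term of $h$ if
$h\in X$, and the second one otherwise. There are $2|f|$ main terms, of which
$|f|$ are marked. By the choice of $X$ and $g$, the marked terms have distinct
positions, and these positions form a $T^{2\rho}$-separated set.

Apply Lemma~\ref{lem:blocks}. Consider a block with $t$ main terms, $m$ marked
terms and $s$ error terms. We claim that
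\begin{equation}
\label{eq:count}
m\leq t/3+s.
\end{equation}
If $m\geq2$, part (3) of the lemma gives $m\leq(t+s)/3$. The claim is clear if
$m=0$, or if $m=1$ and $s\geq1$. Assume that $m=1$ and $s=0$. Then the $t$ main
terms of the block add up to zero in $R/J$. No main term is zero in $R/J$, so
$t\neq1$. Two different main terms are linearly independent in $R/J$: for two
terms of the same kind this is Lemma~\ref{lem:free}, and for terms of different
kinds it is the hypothesis on $u$ and $w$. Hence $t\geq3$, and~\eqref{eq:count}
holds.

Adding~\eqref{eq:count} over all blocks gives $|f|\leq\frac23|f|+|e|$, that is,
$|f|\leq3|e|$. Finally,
\[
\sum_i|f_i|\leq K\,|e-f(u-gw)|\leq K\bigl(|e|+2|S||f|\bigr)\leq K(1+6|S|)|e|.
\]
The longer sequence is therefore expanding, with constant $3+K(1+6|S|)$.
\end{proof}

\subsection{The construction}

\begin{thm}
\label{thm:main}
Let $G$ be a countable torsion-free Powers group and let $k$ be a countable
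field. There is a left ideal $J\subseteq\ker\ve$ of $kG$ such that, for
$M=kG/J$ and $V=\ker\ve/J$, the following statements hold:
\begin{enumerate}
\item $G$ acts regularly on $M_1=\{m\in M:\ve(m)=1\}$.
\item $k^\times\times G$ acts regularly on $V\setminus\{0\}$.
\end{enumerate}
There are $2^{\aleph_0}$ such left ideals.
\end{thm}

\begin{proof}
Fix $s\in G\setminus\{1\}$, and list the elements of $R$ of augmentation $0$ or
$1$ as $x_1,x_2,\dots$ We construct left ideals
$0=J_0\subseteq J_1\subseteq\cdots$ inside $\ker\ve$, each generated by an
expanding sequence.

Suppose that $J_{n-1}$ has been constructed. Put $w=1$ if $\ve(x_n)=1$, and
$w=s-1$ if $\ve(x_n)=0$. We have $1\notin J_{n-1}$, and hence
$s-1\notin J_{n-1}$ by Lemma~\ref{lem:free}. If $x_n\equiv chw$ modulo $J_{n-1}$
for some $c\in k$ and $h\in G$, put $J_n=J_{n-1}$. Otherwise
Proposition~\ref{pro:step} applies to $u=x_n$ and $w$. Choose $g$ as in that
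proposition and put $J_n=J_{n-1}+R(x_n-gw)$. Note that $\ve(x_n-gw)=0$.

Let $J=\bigcup_nJ_n$. A relation $hy-cy\in J$ already holds modulo some $J_n$.
Lemma~\ref{lem:free} therefore gives
\begin{equation}
\label{eq:free}
hm\notin km\qquad\text{for all $m\in M\setminus\{0\}$, $h\in G\setminus\{1\}$.}
\end{equation}
So both actions are free. By construction, every element of $M_1$ has the form
$ch\bar 1$, and its augmentation forces $c=1$. Every element of $V$ has the form
$ch(\bar s-\bar1)$. So both actions are transitive.

It remains to count. At each step that adds a relation there are two choices $g$
and $g'$. They lead to different final ideals, since $g\bar w=g'\bar w$
contradicts~\eqref{eq:free}. It suffices to show that, whatever the choices,
infinitely many steps add a relation. Otherwise $J$ is generated by an expanding
sequence. Take $S$, $T$, $L$ as in Lemma~\ref{lem:blocks}, and choose distinct
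elements $a,b,c\in G$ forming a $T^{4L}$-separated set. By (1) we have
$a+b-c-d\in J$ for some $d\in G$. In Lemma~\ref{lem:blocks}, the terms $a$, $b$
and $-c$ lie in three different blocks, and at most one of these blocks contains
$-d$. Thus $J$ contains an element of $G$, which contradicts
$J\subseteq\ker\ve$.
\end{proof}

\begin{cor}
\label{cor:brace}
Let $G$ be a countable torsion-free Powers group and let $k$ be a countable
field. Then $G$ is the multiplicative group of a simple classical brace whose
additive group is a $k$-vector space. If $G$ is finitely generated and $k$ is a
prime field, there are $2^{\aleph_0}$ isomorphism classes of such braces.
\end{cor}

\begin{proof}
Lemma~\ref{lem:affine} turns the space $V$ of Theorem~\ref{thm:main} into a brace
with multiplicative group $G$. Let $I$ be an ideal and let $0\neq a\in I$. The
map $\lambda_a-\mathrm{id}$ is $k$-linear, and it is non-zero
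by~\eqref{eq:free}. Its image lies in $I$ by~\eqref{eq:ideal}, so $I$ contains a
line. Since $G$ permutes the lines of $V$ transitively, $I=V$.

Identify $V$ with $G$ through $\pi(g)=\bar g-\bar1$. Then $J$ consists of the
elements $f\in\ker\ve$ with $\sum_gf(g)\pi(g)=0$. Over a prime field, $J$ is thus
determined by the addition on $G$, and we get $2^{\aleph_0}$ brace structures on
$G$. Two of them are isomorphic only if they differ by an automorphism of $G$,
and a finitely generated group has countably many automorphisms.
\end{proof}

\subsection{Near-rings and solutions}

A \emph{near-field} is a near-ring whose non-zero elements form a group under
multiplication. As in~\cite{SV}, the distributive law is $x(y+z)=xy+xz$.

\begin{cor}
\label{cor:nearfield}
Let $G$ and $k$ be as in Theorem~\ref{thm:main}. Then $k^\times\times G$ is the
multiplicative group of a near-field. In particular, so is $G$.
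\end{cor}

\begin{proof}
Fix $0\ne e\in V$. For $\gamma\in k^\times\times G$ and $v\in V$ put
$(\gamma e)\cdot v=\gamma v$ and $0\cdot v=0$. By Theorem~\ref{thm:main}(2) this
is well defined and makes $V\setminus\{0\}$ a group isomorphic to
$k^\times\times G$. The distributive law holds because the action is linear. For
the last claim take $k=\F_2$.
\end{proof}

Thus, for $k=\F_2$, the crossed group $V\rtimes G$ of the brace, which is triply
factorized by~\cite[\S2]{SV}, acts sharply $2$-transitively on $V$.

\begin{cor}
\label{cor:solution}
Let $G$ be a countable torsion-free Powers group. There is an involutive
non-degenerate solution $(X,r)$ whose permutation group
$\langle\sigma_x:x\in X\rangle$ is isomorphic to $G$ and acts regularly on $X$.
This solution is indecomposable, and $\sigma_x\ne\sigma_y$ whenever $x\ne y$.
\end{cor}

\begin{proof}
Let $A$ be the brace of Corollary~\ref{cor:brace} for $k=\F_2$, and let
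$X=A\setminus\{0\}$. For the solution $r_A$, all the bijections $\sigma_a$ and
$\tau_b$ fix $0$, so $r_A$ restricts to a non-degenerate solution on $X$. The
maps $\sigma_x=\lambda_x$ with $x\in X$ correspond bijectively to the non-trivial
elements of $G$, and $G$ acts regularly on $X$ by Theorem~\ref{thm:main}(2).
\end{proof}

\section{Linear groups}
\label{linear}

In this section $\bG$ is a simple algebraic group of adjoint type over an
algebraically closed field of characteristic zero. We write $\g$ for its Lie
algebra and $\kappa$ for the Killing form, and we regard $\bG$ as a subgroup of
$\GL(\g)$. In types $A$, $D$ and $E$ all roots are considered long.

Our aim is to check the Powers property. Closely related ping-pong properties of
linear groups were established by Ozawa~\cite{Oz} and Vigdorovich~\cite{Vi}.
Amrutam, Klisse and Pagliero~\cite{AKP} proved a cyclic form of the Powers
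property for discrete Zariski-dense subgroups of $\PSL_d$ with a biproximal
element. We claim no novelty for the intermediate results of this section, and we
include proofs because we need this exact form.

\subsection{Nilpotent elements}

The following lemma is a form of the results of Tomanov~\cite{To} and
Gordeev~\cite{Gor} on small elements. We use that the closure of a non-zero
nilpotent orbit of a simple Lie algebra contains zero and the orbit of the long
root vectors~\cite[Theorem 4.3.3]{CM}.

\begin{lem}
\label{lem:small}
Let $e\in\g$ be a non-zero nilpotent element and let $f\in\bG$. Assume that
$\kappa(ue,fue)=0$ for all $u\in\bG$. Then $f$ has finite order. If $\bG$ has
type $A$, $D$ or $E$, then $f=1$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the orbit of the long root vectors. The set $Z$ of elements
$z\in\bG$ such that $\kappa(x,zx)=0$ for all $x\in\mathcal O$ is closed, is
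stable under conjugation and contains $f$. Let $f=sv$ be the Jordan
decomposition, and let $C$ be the connected centralizer of $s$. It is reductive
and contains $v$. The closure of the $C$-class of $v$ contains $1$, so $s\in Z$.

Choose a maximal torus containing $s$. For a long root $\alpha$, let
$(e_\alpha,h_\alpha,e_{-\alpha})$ be the corresponding $\mathfrak{sl}_2$-triple,
and put
\[
x_\alpha=\exp(\ad e_\alpha)e_{-\alpha}=e_{-\alpha}+h_\alpha-e_\alpha\in\mathcal O.
\]
Since $\kappa(h_\alpha,h_\alpha)=2\kappa(e_\alpha,e_{-\alpha})\neq0$, the equation
\[
0=\kappa(x_\alpha,sx_\alpha)=\bigl(2-\alpha(s)-\alpha(s)^{-1}\bigr)\kappa(e_\alpha,e_{-\alpha})
\]
gives $\alpha(s)=1$. The long roots span the rational character space of the
torus. Hence $s$ has finite order, and $s=1$ if all roots are long.

It remains to prove that $v=1$. The group $C$ is semisimple, and every long root
is a root of $C$. Each simple factor of $C$ has a root that is long in $\bG$,
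since no root is orthogonal to all long roots. Suppose that $v$ has a non-trivial
component in some simple factor, with highest root $\beta$. Then $\beta$ is long
in $\bG$, and the closure of the $C$-class of $v$ contains $\exp(\ad e_\beta)$.
Hence $s\exp(\ad e_\beta)\in Z$. However,
\[
\kappa\bigl(e_{-\beta},s\exp(\ad e_\beta)e_{-\beta}\bigr)
=\kappa(e_{-\beta},x_\beta)=-\kappa(e_{-\beta},e_\beta)\ne0,
\]
a contradiction.
\end{proof}

\subsection{Flags}

Let $W$ be a finite-dimensional vector space over a local field, with a
non-degenerate symmetric bilinear form. Let $\Omega$ be the compact space of
complete flags $0=W_0\subset W_1\subset\dots\subset W$. For an isotropic line
$p$, define the closed set
\[
\Th(p)=\{W_\bullet\in\Omega:\ p\subseteq W_j\subseteq p^\perp\text{ for some $j$}\}.
\]
This is an elementary instance of the thickenings of Kapovich, Leeb and
Porti~\cite{KLP}.

\begin{lem}
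\label{lem:flags}
Let $p$ and $q$ be isotropic lines.
\begin{enumerate}
\item If $p$ and $q$ are not orthogonal, then $\Th(p)\cap\Th(q)=\emptyset$.
\item Let $\gamma_n$ be isometries of $W$ and let $c_n$ be scalars. Assume that
$c_n\gamma_n$ converges to a map $P$ with image $p$ and kernel $q^\perp$. If
$U\supseteq\Th(p)$ and $U'\supseteq\Th(q)$ are open, then
$\gamma_n(\Omega\setminus U')\subseteq U$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\subseteq W_j\subseteq p^\perp$ and $q\subseteq W_l\subseteq q^\perp$ with,
say, $j\leq l$, then $p\subseteq q^\perp$. This proves (1).

Suppose that (2) fails. After passing to a subsequence, there are flags
$W^{(n)}_\bullet$ converging to $W_\bullet\notin\Th(q)$ such that
$\gamma_nW^{(n)}_\bullet$ converges to $W'_\bullet\notin\Th(p)$. Let $j$ be
minimal with $W_j\not\subseteq q^\perp$. Then $q\not\subseteq W_{j-1}$, because
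$W_\bullet\notin\Th(q)$. It follows that $q\not\subseteq W_j$, since otherwise
$W_j=W_{j-1}+q\subseteq q^\perp$. Thus neither $W_j$ nor $W_j^\perp$ is contained
in $q^\perp$.

Choose $x_n\in W_j^{(n)}$ converging to some $x\notin q^\perp$. Then
$c_n\gamma_nx_n$ converges to $Px\ne0$, so $p\subseteq W'_j$. The same argument
for the orthogonal complements gives $p\subseteq(W'_j)^\perp$. Hence
$W'_\bullet\in\Th(p)$, a contradiction.
\end{proof}

\begin{pro}
\label{pro:powers}
A finitely generated torsion-free Zariski-dense subgroup $\Gamma$ of $\bG$ is a
Powers group.
\end{pro}

\begin{proof}
In a Chevalley basis, the matrices of $\Gamma$ have entries in a finitely
generated field $L$. Some element of $\Gamma$ has an eigenvalue that is not a
root of unity. Indeed, only finitely many roots of unity have degree at most
$\dim\g$ over $L$, and an absolutely irreducible group with finitely many traces
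is finite. We adjoin this eigenvalue to $L$. By~\cite[Lemma 4.1]{Ti}, an element
of infinite order in the multiplicative group of a finitely generated field has
absolute value different from $1$ under some embedding into a local field $K$.
So we may assume that $\g$ is defined over $K$ and that $\Gamma$ is unbounded in
$\End(\g_K)$.

Let $\Sigma$ be the closure of the set of scalar multiples of elements of
$\Gamma$ in $\End(\g_K)$. It is a semigroup, stable under taking adjoints with
respect to $\kappa$. Since $\Gamma$ is unbounded and its elements have
determinant one, $\Sigma$ contains a non-zero singular map. Let
$\pi=\lim c_n\gamma_n$ be a non-zero element of $\Sigma$ of minimal rank $m$.
Then $c_n\to0$, as $\det\pi=0$, and $\pi^*=\lim c_n\gamma_n^{-1}$. Hence
$\pi^*\pi=\pi\pi^*=0$. The characteristic polynomial of $\ad(\gamma_nx)$ does not
depend on $n$, so the image of $\pi$ consists of nilpotent elements. The same is
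true for $\pi^*$.

Let $F\subseteq\Gamma\setminus\{1\}$ be finite and let $N\geq1$. Choose distinct
elements $f_1,\dots,f_N\in\Gamma$, and enlarge $F$ so that it contains
$f_i^{-1}f_j$ for $i\neq j$. Take non-zero vectors $e\in\pi\g_K$ and
$e'\in\pi^*\g_K$. By Lemma~\ref{lem:small} and Zariski density, there are
$u,u'\in\Gamma$ with
\[
\kappa(ue,fue)\neq0,\qquad\kappa(u'e',fu'e')\ne0\qquad\text{for all $f\in F$.}
\]
Replace $\gamma_n$ by $u\gamma_nu'^{-1}$ and $\pi$ by $u\pi u'^{-1}$. Then
$\pi^*f\pi$ and $\pi f\pi^*$ are non-zero for all $f\in F$. They belong to
$\Sigma$, so they have rank exactly $m$.

Let $W=\bigwedge^m\g_K$, with the form induced by $\kappa$. On $W$ the maps
$c_n^m\gamma_n$ converge to the rank-one map $P=\bigwedge^m\pi$. Let $p$ and $q$
be the images of $P$ and $P^*$; then $\ker P=q^\perp$. These lines are isotropic,
since $P^*P=PP^*=0$. For $f\in F$ we have $P^*fP\ne0$ and $PfP^*\ne0$, so $fp$ is
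not orthogonal to $p$ and $fq$ is not orthogonal to $q$. By
Lemma~\ref{lem:flags}(1) and compactness, there are open sets
$U\supseteq\Th(p)$ and $U'\supseteq\Th(q)$ with
$fU\cap U=fU'\cap U'=\emptyset$ for all $f\in F$. By Lemma~\ref{lem:flags}(2),
some $\gamma=\gamma_n$ maps $\Omega\setminus U'$ into $U$.

Fix $\xi\in\Omega$, and put $C=\{h\in\Gamma:h\xi\in U'\}$ and
$D=\Gamma\setminus C$. Then $fC\cap C=\emptyset$ for $f\in F$. The sets
$f_j\gamma D$ are pairwise disjoint, because $f_j\gamma D\xi\subseteq f_jU$.
\end{proof}

\subsection{Lattices}

Proposition~\ref{pro:powers} and Corollaries~\ref{cor:brace},
\ref{cor:nearfield} and~\ref{cor:solution} give the following result.

\begin{thm}
\label{thm:linear}
Let $\Gamma$ be a finitely generated torsion-free Zariski-dense subgroup of an
adjoint simple algebraic group in characteristic zero.
\begin{enumerate}
\item For every countable field $k$, the group $\Gamma$ is the multiplicative
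group of a simple classical brace whose additive group is a $k$-vector space. If
$k$ is a prime field, there are $2^{\aleph_0}$ such braces up to isomorphism.
\item $\Gamma$ is the multiplicative group of a near-field.
\item $\Gamma$ is the permutation group of an indecomposable involutive
non-degenerate solution of the Yang--Baxter equation.
\end{enumerate}
\end{thm}

\begin{exa}
\label{exa:congruence}
For $n\geq2$, the kernel of $\SL_n(\Z)\to\SL_n(\Z/3)$ is finitely generated and
torsion-free, and it embeds as a Zariski-dense subgroup of $\PSL_n(\C)$. So
Theorem~\ref{thm:linear} applies. For $n\geq3$ we obtain infinite simple braces
whose multiplicative group has Kazhdan's property (T).
\end{exa}

\begin{cor}
\label{cor:lattices}
Let $\Gamma$ be a lattice in a non-trivial connected semisimple Lie group with
trivial center and no compact factors. If $\Gamma$ is irreducible and
torsion-free, the conclusions of Theorem~\ref{thm:linear} hold for $\Gamma$. In
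general, some subgroup of finite index in $\Gamma$ is the multiplicative group of
a classical brace.
\end{cor}

\begin{proof}
We use standard facts on lattices; see~\cite{Ra}. Lattices are finitely
generated. An irreducible lattice projects injectively to each simple factor. By
the Borel density theorem, its image is Zariski dense in a complex adjoint simple
group. This proves the first claim. Every lattice has a subgroup of finite index
that is a direct product of torsion-free irreducible lattices, and a direct
product of braces is a brace.
\end{proof}

An element of finite order has a fixed point on an affine space over $k$, unless
its order is divisible by the characteristic of $k$. A group with elements of two
different prime orders therefore needs an additive group that is not a vector
space, and Section~\ref{powers} does not provide one.

\begin{question}
Is $\PSL_n(\Z)$, for $n\geq3$, the multiplicative group of a classical brace?
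\end{question}

\section{Simple Lie groups}
\label{Lie}

An uncountable group can have enough room for genuine free products. This allows
us to work over $\Z$ and to include torsion.

\subsection{Good modules}

\begin{defn}
A \emph{good module} for a group $H$ is a $\Z H$-module $M$, torsion-free as an
abelian group, together with an $H$-invariant homomorphism $\ve\colon M\to\Z$ and
an element $\omega\in M_1=\ve^{-1}(1)$, such that the following holds. If
$h\in H$ fixes $m\in M$, then $\ve(m)=0$ when $h$ has infinite order, and
$p\mid\ve(m)$ when $h$ has prime order $p$.
\end{defn}

If $M$ is good, then $H$ acts freely on $M_1$. We say that $(H',M')$
\emph{extends} $(H,M)$ if $H\subseteq H'$ and $M$ is an $H$-submodule of $M'$,
with the same $\omega$ and compatible maps $\ve$. The union of a chain of good
modules under extension is good.

\begin{lem}
\label{lem:induced}
If $M$ is good for $H$ and $H\subseteq H'$, then $\Z H'\otimes_{\Z H}M$ is good
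for $H'$ and extends $M$.
\end{lem}

\begin{proof}
The induced module is a direct sum of copies of $M$ indexed by $H'/H$, and $\ve$
is the sum over these copies. If $h$ fixes $m$, it permutes the finitely many
non-zero components of $m$. If $h$ has infinite order, a power of $h$ fixes each
component, so each has augmentation zero. If $h$ has prime order $p$, the
components in an orbit of length $p$ have equal augmentations, and a fixed
component has augmentation divisible by $p$.
\end{proof}

\begin{lem}
\label{lem:tree}
Let $M$ be good for $H$ and let $x\in M_1\setminus H\omega$. Let
$H'=H*\langle g\rangle$, with $g$ of infinite order. Then
\[
M'=(\Z H'\otimes_{\Z H}M)\,/\,\Z H'(1\otimes x-g\otimes\omega)
\]
is good for $H'$ and extends $M$. In $M'$ one has $x=g\omega$.
\end{lem}

\begin{proof}
Consider the Bass--Serre tree with vertex set $H'/H$ and edge set $H'$, in which
the edge $a$ joins $aH$ to $agH$. The induced module is a direct sum of copies of
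$M$, one at each vertex, and $M'$ is the cokernel of the map $\partial$ on
$\Z H'$ given by $\partial a=a\otimes x-ag\otimes\omega$. The map $\ve$ passes to
$M'$.

The edges at the base vertex $H$ are $h$ and $hg^{-1}$, for $h\in H$. They
contribute $hx$ and $-h\omega$ to that vertex. The elements $hx$ and $h\omega$ of
$M_1$ are pairwise distinct. Hence each is non-zero modulo every prime, and any
two are linearly independent over $\Z$. The same holds at every vertex. Now the
support of a non-zero $f\in\Z H'$ is a finite forest, and we conclude that
\begin{equation}
\label{eq:forest}
\text{$\partial f$ is non-zero at each vertex of degree $1$ or $2$ of this forest.}
\end{equation}
There are at least two leaves, so $M$ embeds in $M'$. By looking at a leaf we
also see that $\partial$ is injective modulo every prime. Hence $M'$ is
torsion-free.

Let $h\in H'$ fix $m\in M'$. Assume first that $h$ fixes a vertex; after
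conjugating, $h\in H$. The quotient $M'/M$ is a direct sum indexed by the
branches of the tree at the base vertex, and $H$ permutes the summands freely. If
$h$ has infinite order, this forces $m\in M$, so $\ve(m)=0$. If $h$ has prime
order $p$, then $m=m_0+(1+h+\dots+h^{p-1})z$ with $m_0\in M$ and $z\in M'$. Here
$m_0$ is fixed by $h$, so $p\mid\ve(m)$.

Assume now that $h$ fixes no vertex. Then $h$ has infinite order and translates
along an axis. Represent $m$ by an element $\tilde m$ of the induced module,
supported on a finite non-empty set $Y$ of vertices. Choose $n$ so that the
distance between $Y$ and $h^nY$ exceeds $4|Y|$, and write
$\tilde m-h^n\tilde m=\partial f$. By~\eqref{eq:forest}, the forest $\supp f$ has
at most $2|Y|$ vertices of degree $1$ or $2$. A finite tree has fewer vertices of
degree at least $3$ than leaves, so each component has at most $4|Y|$ vertices.
Thus no component meets both $Y$ and $h^nY$. If $f'$ is the restriction of $f$ to
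the components that meet $Y$, then $\tilde m=\partial f'$. Hence $m=0$.
\end{proof}

\begin{pro}
\label{pro:uncountable}
Let $G$ be an uncountable group. Assume that for every subgroup $H$ with
$|H|<|G|$ there is an element $g\in G$ of infinite order such that
$\langle H,g\rangle$ is the free product $H*\langle g\rangle$. Then $G$ is the
multiplicative group of a classical brace with torsion-free additive group.
\end{pro}

\begin{proof}
Let $\mu<|G|$ be an infinite cardinal. Let $M$ be good for a subgroup $H$ of $G$,
with $|H|,|M|\leq\mu$. We claim that $(H,M)$ has a good extension $(H',M')$, with
$H'\subseteq G$ and $|H'|,|M'|\leq\mu$, such that $H'$ is transitive on $M'_1$.
Well-order $M_1$ and treat its elements in turn, taking unions at limit steps.
Whenever an element is not yet in the orbit of $\omega$, use the hypothesis and
Lemma~\ref{lem:tree} to put it there. This gives an extension of cardinality at
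most $\mu$ in which the orbit of $\omega$ contains $M_1$. Repeating the process
countably many times and taking the union proves the claim.

Now enumerate $G$ as $(g_\alpha)_{\alpha<|G|}$ and start from the trivial group
with $M=\Z$. At step $\alpha$, take the union of the previous pairs, adjoin
$g_\alpha$ using Lemma~\ref{lem:induced}, and apply the claim. The cardinalities
at this step are at most $\max(\aleph_0,|\alpha|)$. The union of all these pairs
is a good $G$-module $M$ with $G$ transitive on $M_1$. The result follows from
Lemma~\ref{lem:affine}.
\end{proof}

\subsection{Generic elements}

The next lemma is known~\cite{To,Gor}; it has a short proof from
Lemma~\ref{lem:small}.

\begin{lem}
\label{lem:mixed}
Let $\bG$ be as in Section~\ref{linear}, of type $A$, $D$ or $E$. For every
non-trivial word $w\in\bG*\langle x\rangle$ there is $g\in\bG$ with $w(g)\ne1$.
\end{lem}

\begin{proof}
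The claim is clear if $w$ is conjugate to a constant. Otherwise, after
conjugating, $w=x^{n_1}a_1\cdots x^{n_l}a_l$ with $l\geq1$, all $n_i\neq0$ and
$a_1,\dots,a_{l-1}\ne1$. Let $\theta$ be the highest root, and choose root
vectors $e_\pm$ for $\pm\theta$ with $\kappa(e_+,e_-)=1$. For $n\neq0$, the
operator $\theta^\vee(t)^n$ on $\g$ is a Laurent polynomial in $t$. Its leading
term is $t^{2|n|}P_\pm$, where $\pm$ is the sign of $n$ and
$P_\pm(y)=\kappa(e_\mp,y)e_\pm$.

For $a\ne1$ and signs $\delta,\delta'$, the function
$u\mapsto\kappa(ue_\delta,aue_{\delta'})$ is not identically zero on $\bG$. If
$\delta=\delta'$ this is Lemma~\ref{lem:small}. If $\delta\ne\delta'$, choose $u$
so that $u^{-1}au$ lies in a Borel subgroup fixing the line of $e_{\delta'}$.
Since $\bG$ is irreducible, there is $u$ at which all these functions are
non-zero for $a=a_1,\dots,a_{l-1}$. Put $b_i=u^{-1}a_iu$, and let $\delta_i$ be
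the sign of $n_i$. In $u^{-1}w(u\theta^\vee(t)u^{-1})u$, the coefficient of
$t^{2\sum|n_i|}$ is $P_{\delta_1}b_1\cdots P_{\delta_l}b_l\neq0$. So this element
is not constant in $t$.
\end{proof}

\begin{thm}
\label{thm:uncountable}
Let $K$ be an uncountable field of characteristic zero, and let $\bG$ be an
absolutely simple adjoint $K$-group of type $A$, $D$ or $E$. Let $G$ be a subgroup
of $\bG(K)$ that contains all $m$-th powers for some $m\geq1$. Then $G$ is the
multiplicative group of a classical brace with torsion-free additive group.
\end{thm}

\begin{proof}
A connected linear algebraic group over a perfect field is
unirational~\cite[Theorem 18.2]{Bo}. So there is a dominant rational map
$\varphi$ over $K$ from an affine space $\mathbb A^d$ to $\bG$. Let
$H\subseteq G$ be a subgroup with $|H|<|K|$. Choose a subfield $K_1$ with
$|K_1|<|K|$ over which $\bG$, $\varphi$ and the elements of $H$ are defined, and
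choose $t_1,\dots,t_d\in K$ algebraically independent over $K_1$. Then
$g=\varphi(t_1,\dots,t_d)$ lies in no proper closed subset of $\bG$ defined over
$K_1$.

By Lemma~\ref{lem:mixed}, each non-trivial $w\in H*\langle x\rangle$ defines such
a subset by the equation $w=1$. Hence $g$ has infinite order and
$\langle H,g\rangle=H*\langle g\rangle$. The same is true for $g^m\in G$. In
particular $H\ne G$, so $|G|=|K|$, and Proposition~\ref{pro:uncountable} applies.
\end{proof}

\begin{cor}
\label{cor:Lie}
Every connected simple Lie group with trivial center and of type $A$, $D$ or $E$
is, as an abstract group, the multiplicative group of a simple classical brace.
This includes $\SO(3)$ and, for $n\geq2$, the groups $\PSU(n)$, $\PSL_n(\R)$ and
$\PSL_n(\C)$.
\end{cor}

\begin{proof}
Such a group is either $\bG(\C)$ or the identity component of $\bG(\R)$, which is
a normal subgroup of finite index. So Theorem~\ref{thm:uncountable} applies. The
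group is simple as an abstract group, and an ideal of a brace is a normal
subgroup of its multiplicative group.
\end{proof}

By Helmstetter's theorem~\cite{He}, none of these braces is smooth. In the
remaining types Lemma~\ref{lem:mixed} fails~\cite{To}, which leaves the following
question.

\begin{question}
Is every connected simple Lie group with trivial center the multiplicative group
of a classical brace? What happens for $\SO(5)$?
\end{question}

\end{document}
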